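\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Wfs}{\mathsf{Wfs}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\rel}[1]{\mathrel{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
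\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{When composition closed premodel structures form a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all lattices, finite or infinite, whose weak factorization systems form a lattice under the order that detects composition closed premodel structures. They are the parallel compositions of finite chains, together with $\mathbb N$, $-\mathbb N$ and $\mathbb Z$. This corrects a theorem of Balchin, MacBrough and Ormsby, which asserts the property for every finite lattice and already fails for a distributive lattice with five elements. For each lattice on our list we describe the order by noncrossing partitions, extending their identification with the Kreweras lattice, and for the finite ones we count the composition closed premodel structures and the model structures.
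\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A premodel structure, in the sense of Barton~\cite{barton}, is a pair of weak factorization systems $(\LL,\RR)$ and $(\LL',\RR')$ with $\RR\subseteq\RR'$. Its weak equivalences are the maps in $\WW=\RR\circ\LL'$, and it is a Quillen model structure when $\WW$ has the two-out-of-three property. On a finite lattice $L$, weak factorization systems are the same thing as transfer systems~\cite{fooqw}. Under inclusion they form a lattice $\Wfs(L)$, which is a Tamari lattice when $L$ is a chain~\cite{bbr}, and which Luo and Rognerud~\cite{lr} have shown to be semidistributive, trim and congruence uniform in general.

Balchin, MacBrough and Ormsby~\cite{bmo} singled out the premodel structures for which $\WW$ is closed under composition. They showed that, on any lattice $L$, these are the intervals of a partial order $\preccurlyeq$ on $\Wfs(L)$, and that for a finite chain this order is the Kreweras lattice of noncrossing partitions. Their first main theorem~\cite[Theorem 3.9]{bmo} states that $(\Wfs(L),\preccurlyeq)$, and with it the poset $\mathsf C(L)$ of composition closed premodel structures, is a lattice for every finite $L$. They also give one infinite lattice for which this conclusion fails.

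In this paper we find the exact range of that theorem, with no finiteness or completeness hypothesis. Finiteness turns out to be neither necessary nor sufficient. Call a lattice a \emph{parallel composition of finite chains} if it is obtained from a nonempty, possibly infinite, family of finite chains by identifying all the least elements and identifying all the greatest elements.

\begin{mainthm}[Theorem~\ref{thm:main}]
For any lattice $L$, the following are equivalent.
\begin{enumerate}
\item $(\Wfs(L),\preccurlyeq)$ is a lattice.
\item $(\Wfs(L),\preccurlyeq)$ is a complete lattice.
\item $\mathsf C(L)$ is a lattice.
\item $L$ is a parallel composition of finite chains, or is isomorphic to $\mathbb N$, $-\mathbb N$ or $\mathbb Z$.
\end{enumerate}
\end{mainthm}

For finite $L$, condition (4) says that any two incomparable elements are complements. Thus \cite[Theorem 3.9]{bmo} is false as stated. Example~\ref{ex:five} is a five-element counterexample that can be checked by hand, and Remark~\ref{rem:gap} locates the gap in the proof. The results of \cite{bmo} on finite total orders are unaffected. The subgroup lattice of a finite group $G$ satisfies (4) exactly when $G$ is cyclic of prime power order or $|G|$ is a product of two primes (Corollary~\ref{cor:groups}). A statement that does hold for every finite lattice is given in Proposition~\ref{prop:sublattice}.

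To prove that (4) is sufficient, we extend the Kreweras description of $\preccurlyeq$ to all the lattices on the list; see Theorems~\ref{thm:chain} and~\ref{thm:order}. In the finite case this leads to closed formulas. Write $\mathsf Q(L)$ for the set of model structures on $L$, and put $\Cat(n)=\frac1{n+1}\binom{2n}n$ and $K(n)=\frac1{2n+1}\binom{3n}n$.

\begin{mainthm}[Theorems~\ref{thm:countC} and~\ref{thm:countQ}]
Let $L$ be the parallel composition of $k\ge2$ chains having $n_1,\dots,n_k\ge1$ interior elements. Then
\begin{align*}
|\mathsf C(L)|&=3\prod_iK(n_i+1)+\sum_j\frac{6}{n_j+1}\binom{3n_j+3}{n_j-1}\prod_{i\ne j}K(n_i),\\
|\mathsf Q(L)|&=|\Wfs(L)|+\prod_i\binom{2n_i+1}{n_i}+2\sum_j\binom{2n_j+1}{n_j-1}\prod_{i\neq j}\Cat(n_i).
\end{align*}
\end{mainthm}

Transfer systems on a parallel composition (there called a fusion) were counted by Bao et al.~\cite{bao}, who sorted them by their least fibrant object, a device also used in~\cite{bmo2}. We use the same device. Model structures were previously enumerated on chains in~\cite{boor}, and Mazur et al.~\cite{mazur} treat the diamonds ($n_1=\dots=n_k=1$) and the pentagon.

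Finally, \cite[Remark 4.8]{bmo} reports computational evidence that, on a lattice which is not a chain, the compatible pairs of transfer systems always outnumber the composition closed premodel structures. We show in Theorem~\ref{thm:compatible} that the opposite inequality holds for the subgroup lattice of $(C_p)^3$ for all primes $p\ge13$.

\section{Preliminaries}\label{sec:prelim}

Lattices are nonempty, and are regarded as categories with one arrow $(x,y)$ for each relation $x\le y$. A lattice is \emph{bounded} if it has a least element $\bot$ and a greatest element $\top$. Numbered references to \cite{bmo} follow the arXiv version.

Retracts in a poset are trivial. A \emph{weak factorization system} on a lattice $L$ is therefore a pair $(\LL,\RR)$ of sets of arrows with two properties:
\begin{itemize}
\item every $x\le z$ factors as $x\rel\LL w\rel\RR z$;
\item if $x\rel\LL y$ and $u\rel\RR v$, with $x\le u$ and $y\le v$, then $y\le u$.
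\end{itemize}
Each class determines the other by lifting, so we name the system by $\RR$ and write $\LL_\RR$ for its left class when needed. Both classes are reflexive and transitive. The class $\RR$ is also closed under pullbacks: $x\rel\RR y$ and $z\le y$ imply $(x\wedge z)\rel\RR z$. A reflexive, transitive, pullback closed set of arrows is a \emph{transfer system}. We write $\RR\le\RR'$ for inclusion.

For finite lattices, the next lemma is due to Franchere et al.~\cite{fooqw}.

\begin{lemma}\label{lem:middle}
A transfer system $\RR$ on $L$ is a weak factorization system if and only if, for all $x\le z$, the set $\{w\ge x: w\rel\RR z\}$ has a least element $m_\RR(x,z)$. In that case $x\rel\LL m_\RR(x,z)\rel\RR z$ is the only factorization of $(x,z)$, and $x\rel\LL z$ if and only if $m_\RR(x,z)=z$. The condition is automatic if no interval $[x,z]$ contains an infinite chain.
\end{lemma}

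\begin{proof}
If $x\rel\LL w\rel\RR z$ in a weak factorization system, lifting shows that $w$ is the least element of the set in question. This gives necessity, uniqueness and the description of $\LL$.

Conversely, define $x\rel\LL z$ to mean $m_\RR(x,z)=z$. Transitivity of $\RR$ gives $x\rel\LL m_\RR(x,z)$, so factorizations exist. If $x\rel\LL y$ and $u\rel\RR v$ with $x\le u$ and $y\le v$, then $x\le(u\wedge y)\rel\RR y$. Hence $u\wedge y=y$, which is the lifting property.

For the last claim, the set contains $z$ and is closed under binary meets, so a minimal element is a least element.
\end{proof}

\begin{defn}[\cite{bmo}]
For $\RR\le\RR'$ in $\Wfs(L)$, let $\WW$ be the set of arrows $(x,z)$ such that $x\rel{\LL'}w\rel\RR z$ for some $w$. We write $\RR\preccurlyeq\RR'$ if $\WW$ is closed under composition. The set of such pairs is denoted $\mathsf C(L)$ and is ordered by $\preccurlyeq$ in each coordinate. The pair is a \emph{model structure} if $\WW$ has the two-out-of-three property.
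\end{defn}

Premodel categories are usually required to have initial and terminal objects. The definition makes sense for unbounded $L$ too, and we allow that case.

Since $\RR\subseteq\RR'$ and $\LL'\subseteq\LL$, a factorization $x\rel{\LL'}w\rel\RR z$ is a factorization for both systems. Thus
\begin{equation}\label{eq:W}
(x,z)\in\WW\iff m_\RR(x,z)=m_{\RR'}(x,z)\iff m_{\RR'}(x,z)\rel\RR z.
\end{equation}
In particular $\WW\cap\RR'=\RR$. As $\RR$ and $\LL'$ are transitive and lie in $\WW$, the class $\WW$ is closed under composition if and only if it contains $\LL'\circ\RR$; see \cite[Lemma 3.1]{bmo}. So, for $\RR\le\RR'$, we have $\RR\preccurlyeq\RR'$ if and only if
\begin{equation}\label{eq:star}
x\rel\RR y\rel{\LL'}z\quad\text{implies}\quad m_{\RR'}(x,z)\rel\RR z.
\end{equation}
This needs checking only for $x<y<z$.

The relation $\preccurlyeq$ is a partial order \cite[Corollary 3.3]{bmo}. Indeed, if $\RR\preccurlyeq\RR'\preccurlyeq\RR''$ and $x\rel\RR y\rel{\LL''}z$, then \eqref{eq:W} shows that the three systems have the same value of $m(x,z)$. The least element is the system $\Delta$ of identities, and the greatest is the system $\nabla$ of all arrows.

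We will often appeal to \emph{duality}. The assignment $(\LL,\RR)\mapsto(\RR^{\mathrm{op}},\LL^{\mathrm{op}})$ is a bijection $\Wfs(L)\to\Wfs(L^{\mathrm{op}})$. It reverses $\le$, keeps the middle object of each factorization, and takes $\WW$ to $\WW^{\mathrm{op}}$. Hence it reverses $\preccurlyeq$ and preserves model structures.

\section{Common upper bounds for the composition closed order}\label{sec:obstruction}

In this section we prove that condition (4) of the main theorem is necessary. We first record what is true for an arbitrary finite lattice. Closure of the second set below under intersections is \cite[Corollary 3.8]{bmo}; we include a proof.

\begin{prop}\label{prop:sublattice}
Let $L$ be finite and $\RR\in\Wfs(L)$. Then $\{\cX:\cX\preccurlyeq\RR\}$ and $\{\cX:\RR\preccurlyeq\cX\}$ are sublattices of $(\Wfs(L),\le)$.
\end{prop}

\begin{proof}
Meets for $\le$ are intersections, so by duality it is enough to show that both sets are closed under intersections. For the first set this is immediate from \eqref{eq:star}.

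For the second, let $\RR\preccurlyeq\cA,\cB$, put $\cX=\cA\cap\cB$, and suppose $x\rel\RR y\rel{\LL_\cX}z$. Starting from $y_0=y$, let $y_{r+1}$ be $m_\cA(y_r,z)$ for even $r$ and $m_\cB(y_r,z)$ for odd $r$. This sequence increases, and it stabilizes at some $w$ with $w\rel\cX z$. Since $y\rel{\LL_\cX}z$, we have $w=z$. Each $(y_r,y_{r+1})$ lies in $\LL_\cA$ or $\LL_\cB$, and both are contained in $\LL_\cX$. Repeated use of \eqref{eq:star} therefore gives $x=x_0\rel{\LL_\cX}x_1\rel{\LL_\cX}\cdots$ with $x_r\rel\RR y_r$. Thus $(x,z)\in\RR\circ\LL_\cX$.
\end{proof}

\begin{remark}\label{rem:gap}
For finite $L$, the intersection $\cJ$ of all common $\preccurlyeq$-upper bounds of two systems is consequently a common upper bound. The proof of \cite[Theorem 3.9]{bmo} takes $\cJ$ to be their join. However, the construction only gives $\cJ\le\cX$ for the other upper bounds $\cX$, whereas a join must satisfy $\cJ\preccurlyeq\cX$.
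\end{remark}

\subsection{Two obstructions}

Say that a poset has \emph{interpolation} if, whenever $a,b\le c,d$, there is an element $x$ with $a,b\le x\le c,d$. Every lattice has interpolation. The property is self-dual and is inherited by down-closed subsets.

Let $L$ be bounded. We use two families of weak factorization systems. For a down-closed set $I\ni\bot$, put
\[
\cS_I=\Delta\cup\{(\bot,y):y\in I\}.
\]
For a well-ordered subset $F\subseteq L$ containing $\bot$ and $\top$, put
\[
\RR_F=\{(f\wedge z,z): f\in F,\ z\in L\}.
\]
Both are transfer systems, and $\cS_I$ clearly satisfies the condition of Lemma~\ref{lem:middle}. So does $\RR_F$, with $m_{\RR_F}(x,z)=f\wedge z$ for the least $f\in F$ with $f\ge x$. (This is the familiar factorization system of a closure operator; compare~\cite{bose}.) Note that $x\rel{\RR_F}\top$ if and only if $x\in F$.

\begin{lemma}\label{lem:upper}
We have $\cS_I,\cS_L\preccurlyeq\cX$ if and only if $\bot\rel\cX\top$ and $m_\cX(y,\top)\in I$ for all $y\in I$.
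\end{lemma}

\begin{proof}
The inclusion $\cS_L\le\cX$ is equivalent to $\bot\rel\cX\top$. Assume it holds, so that $m_\cX(\bot,z)=\bot$ for all $z$. Then \eqref{eq:star} for the pair $(\cS_I,\cX)$ says that $y\in I$ and $y\rel{\LL_\cX}z$ imply $z\in I$. In particular $\cS_L\preccurlyeq\cX$. By lifting, $m_\cX(y,\top)$ is the greatest $z$ with $y\rel{\LL_\cX}z$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $L$ be bounded, and suppose that $(\Wfs(L),\preccurlyeq)$ has interpolation. Then:
\begin{enumerate}
\item any incomparable $a,b\in L$ satisfy $a\wedge b=\bot$ and $a\vee b=\top$;
\item $L$ contains no infinite chain.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By duality we may suppose, for a contradiction, that $p=a\wedge b\neq\bot$. Put
\[
I=[\bot,a],\qquad \cB=\RR_{\{\bot,a,\top\}},\qquad \cA=\RR_{\{\bot,p,a,\top\}}.
\]
Lemma~\ref{lem:upper} gives $\cS_I,\cS_L\preccurlyeq\cA,\cB$. Suppose $\cS_I,\cS_L\preccurlyeq\cX\preccurlyeq\cA,\cB$. By the same lemma $\bot\rel\cX\top$ and $a\rel\cX\top$. Closure under pullbacks gives $\cB\le\cX$, so $\cX=\cB$ and hence $\cB\preccurlyeq\cA$.

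Now $p\rel\cB b$ because $p=a\wedge b$, and $b\rel{\LL_\cA}\top$ because $b\not\le a$. On the other hand $m_\cA(p,\top)=p$, and $(p,\top)\notin\cB$ because $p\notin\{\bot,a,\top\}$. This contradicts \eqref{eq:star}.

(2) An infinite chain contains a strictly monotone sequence, so by duality we may suppose $\bot<x_1<x_2<\cdots$. Put
\[
I=\bigcup_n[\bot,x_n],\qquad F=\{\bot,x_1,x_3,\dots,\top\},\qquad F'=\{\bot,x_2,x_4,\dots,\top\}.
\]
Lemma~\ref{lem:upper} gives $\cS_I,\cS_L\preccurlyeq\RR_F,\RR_{F'}$. Let $\cX$ lie between these two pairs, and put $w=m_\cX(x_1,\top)$. As $w\rel\cX\top$, we have $w\in F\cap F'=\{\bot,\top\}$. But $w\ge x_1>\bot$, and $w\in I$ while $\top\notin I$. This is a contradiction.
\end{proof}

\begin{example}\label{ex:five}
Let $L=\{\bot<p<a,b<\top\}$, with $a$ and $b$ incomparable. The four systems in the proof of (1) have the following nonidentity arrows:
\begin{align*}
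\cS_I&:\ (\bot,p),\ (\bot,a), & \cB&:\ \text{those of }\cS_L,\text{ and }(a,\top),\ (p,b),\\
\cS_L&:\ (\bot,p),\ (\bot,a),\ (\bot,b),\ (\bot,\top), & \cA&:\ \text{those of }\cB,\text{ and }(p,a),\ (p,\top).
\end{align*}
The nonidentity arrows of $\LL_\cB$ are $(p,a)$ and $(b,\top)$, and the only one in $\LL_\cA$ is $(b,\top)$. Both $\cA$ and $\cB$ are upper bounds of $\cS_I$ and $\cS_L$, and every upper bound contains $\cB$. A join would therefore have to be $\cB$. But the weak equivalences of the pair $(\cB,\cA)$ contain $(p,b)$ and $(b,\top)$ and omit $(p,\top)$. So $\cS_I$ and $\cS_L$ have no join.
\end{example}

\subsection{The necessary condition}

To deal with unbounded lattices we pass to intervals.

\begin{lemma}\label{lem:interval}
If $(\Wfs(L),\preccurlyeq)$ has interpolation, then so does $(\Wfs([p,q]),\preccurlyeq)$ for all $p\le q$ in $L$.
\end{lemma}

\begin{proof}
By duality it suffices to pass from $L$ to $D=\{x:x\le q\}$. By Lemma~\ref{lem:middle}, adding identities identifies $\Wfs(D)$ with the set of systems on $L$ whose nonidentity arrows all lie in $D$. This set is down-closed. For such systems $m(x,z)=z$ whenever $z\notin D$, so \eqref{eq:star} imposes no condition for those $z$. Hence the identification is an isomorphism for $\preccurlyeq$.
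\end{proof}

\begin{theorem}\label{thm:necessary}
If $(\Wfs(L),\preccurlyeq)$ has interpolation, then $L$ is a parallel composition of finite chains, or is isomorphic to $\mathbb N$, $-\mathbb N$ or $\mathbb Z$.
\end{theorem}

\begin{proof}
Suppose first that $L$ is bounded, and put $L^\circ=L\setminus\{\bot,\top\}$. If two incomparable elements were comparable with the same $y\in L^\circ$, they would lie both above $y$ or both below $y$, contrary to Proposition~\ref{prop:obstruction}(1). So comparability is an equivalence relation on $L^\circ$. Its classes are chains, and they are finite by Proposition~\ref{prop:obstruction}(2).

Otherwise we may assume by duality that $L$ has no least element. If $a$ and $b$ were incomparable, we could choose $p<a\wedge b$, and the interval $[p,a\vee b]$ would contradict Lemma~\ref{lem:interval} and Proposition~\ref{prop:obstruction}(1). So $L$ is a chain. Its intervals are finite by Lemma~\ref{lem:interval} and Proposition~\ref{prop:obstruction}(2), so it is isomorphic to $-\mathbb N$ or $\mathbb Z$.
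\end{proof}

\begin{remark}
One can also order $\mathsf C(L)$ by inclusion in each coordinate, that is, by right Quillen identity functors; see \cite[Remark 3.11]{bmo}. For bounded $L$ with $|L|\ge3$ this never gives a lattice. Choose $a\in L^\circ$ and put $I=[\bot,a]$. The pairs $(\cS_I,\cS_I)$ and $(\Delta,\cS_L)$ lie below $(\cS_I,\nabla)$ and $(\cS_L,\cS_L)$. The only premodel structure in between is $(\cS_I,\cS_L)$, which is not composition closed by Lemma~\ref{lem:upper}.
\end{remark}

\section{The case of total orders}\label{sec:chains}

Let $C$ be a nonempty convex subset of $\mathbb Z$. Put $C^+=C$ if $C$ has a maximum, and $C^+=C\cup\{\infty\}$ otherwise. A partition of $C^+$ is \emph{noncrossing} if $a\sim c$ and $b\sim d$, with $a<b<c<d$, imply $a\sim b$. Let $\NC(C)$ be the set of noncrossing partitions of $C^+$ in which every block has a maximum, ordered by refinement. For finite $C$ this is the Kreweras lattice~\cite{kreweras}. Noncrossing partitions of the integers also appear in~\cite{gs}.

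By Lemma~\ref{lem:middle}, every transfer system $\RR$ on $C$ is a weak factorization system. Define $\pi_\RR\colon C^+\to C^+$ by $\pi_\RR(x)=\sup\{y:x\rel\RR y\}$ and $\pi_\RR(\infty)=\infty$. For finite $C$, the bijection in the next theorem is \cite[Theorem 5.7]{fooqw} and the statement about orders is \cite[Theorem 4.6]{bmo}.

\begin{theorem}\label{thm:chain}
Sending $\RR$ to the partition of $C^+$ into the fibers of $\pi_\RR$ is an isomorphism $(\Wfs(C),\preccurlyeq)\cong\NC(C)$. This poset is a complete lattice.
\end{theorem}

\begin{proof}
By closure under pullbacks, $x\rel\RR y$ if and only if $x\le y\le\pi_\RR(x)$. Transfer systems therefore correspond to functions $\pi\colon C^+\to C^+$ such that
\[
x\le\pi(x),\qquad\text{and}\qquad x\le y\le\pi(x)\ \Longrightarrow\ \pi(y)\le\pi(x).
\]
Such a function is idempotent, so it sends each element to the maximum of its fiber. If $a<b<c<d$ with $\pi(a)=\pi(c)$ and $\pi(b)=\pi(d)$, then $\pi(c)\le\pi(b)\le\pi(a)$, so the fibers are noncrossing. Conversely, given a partition in $\NC(C)$, let $\pi(x)$ be the maximum of the block of $x$. A failure of the displayed implication would be a crossing $x<y<\pi(x)<\pi(y)$. This proves that the map is a bijection.

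Write $\pi=\pi_\RR$ and $\pi'=\pi_{\RR'}$. The first partition refines the second exactly when $\pi'\circ\pi=\pi'$.

Suppose $\RR\preccurlyeq\RR'$. Let $x\in C$ and $y=\pi(x)$. If $y=\infty$, then $\pi'(x)=\infty=\pi'(y)$. Otherwise $x\rel\RR y$, so $\pi'(y)\le\pi'(x)$. Assume that this inequality is strict, and put $z=\pi'(y)+1\in C$, so that $x\rel{\RR'}z$. Every $w$ with $y\le w<z$ has $\pi'(w)\le\pi'(y)<z$, so $y\rel{\LL'}z$. Now \eqref{eq:star} gives $x\rel\RR z$, which is impossible because $z>y=\pi(x)$. Hence $\pi'\circ\pi=\pi'$.

Suppose instead that $\pi'\circ\pi=\pi'$. Then $\pi\le\pi'$ pointwise, so $\RR\le\RR'$. Let $x\rel\RR y\rel{\LL'}z$ and put $w=m_{\RR'}(x,z)$. To verify \eqref{eq:star} we may assume $w<z$. No $u$ with $y\le u<z$ satisfies $u\rel{\RR'}z$, so $w<y$. Thus $x\rel\RR w\rel{\RR'}z$, and minimality gives $w=x$. The element $u=\pi(x)$ satisfies $u\ge y$ and $\pi'(u)=\pi'(x)\ge z$. It cannot be less than $z$, and so $x\rel\RR z$ as required.

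Finally, the condition on maxima says that any block which is unbounded above in $C$ contains $\infty$. This condition and the noncrossing condition both pass to the common refinement of any family of partitions. So $\NC(C)$ has a greatest element and all meets.
\end{proof}

\section{The case of parallel compositions}\label{sec:parallel}

Let $L$ be the parallel composition of a family of at least two finite chains $C_i$, each with nonempty interior $C_i^\circ=C_i\setminus\{\bot,\top\}$. The family may be infinite. Write $t_i=\max C_i^\circ$ and $L^\circ=\bigcup_iC_i^\circ$. Every chain in $L$ lies in some $C_i$, so every transfer system on $L$ is a weak factorization system by Lemma~\ref{lem:middle}.

\subsection{Families of noncrossing partitions}

For $\RR\in\Wfs(L)$, let $\RR_i$ be its restriction to $C_i$ and let $\sigma_i\in\NC(C_i)$ be the corresponding partition. The \emph{type} of $\RR$ is $c=m_\RR(\bot,\top)$, the least element with $c\rel\RR\top$. The following lemma restates the decomposition behind \cite[Theorem 4.11]{bao} in terms of partitions.

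\begin{lemma}\label{lem:types}
Fix $c\in L$. The map $\RR\mapsto(\sigma_i)$ is a bijection from the systems of type $c$ to the families in $\prod_i\NC(C_i)$ such that, for every $i$:
\begin{itemize}
\item if $c\in C_i$, then $c$ is the least element of the block of $\top$ in $\sigma_i$;
\item if $c\notin C_i$, then $\{\top\}$ is a block of $\sigma_i$, and $\bot\sim t_i$.
\end{itemize}
\end{lemma}

\begin{proof}
A system is the union of its restrictions, so the map is injective. The block of $\top$ in $\sigma_i$ is $\{x\in C_i:x\rel\RR\top\}$, which gives the first condition. If $c\notin C_i$, then $\top$ is the only element of $C_i$ above $c$. Moreover, pulling $(c,\top)$ back to $t_i$ gives $\bot\rel\RR t_i$. This gives the second condition.

Conversely, take such a family and put $\RR=\bigcup_i\RR_i$. The only nonidentity arrow shared by two chains is $(\bot,\top)$, and it lies in $\RR_i$ if and only if $c=\bot$. Hence $\RR$ restricts to $\RR_i$ on $C_i$. It is transitive, because any two composable arrows lie in a common chain.

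Let $x\rel\RR y$ and $z\le y$. If $x$ and $z$ are comparable, the pullback is computed inside one $C_i$. Otherwise $y=\top$, $x\in C_j^\circ$ and $z\in C_i^\circ$ with $i\ne j$. Then $c\le x$, so $c=\bot$ or $c\notin C_i$. In either case $\bot\rel{\RR_i}t_i$, and hence $x\wedge z=\bot\rel\RR z$. Thus $\RR$ is a transfer system, and its type is $c$.
\end{proof}

\begin{theorem}\label{thm:order}
Let $\RR,\RR'\in\Wfs(L)$ have types $c,c'$ and partitions $(\sigma_i),(\sigma_i')$. Then $\RR\preccurlyeq\RR'$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $\sigma_i\le\sigma_i'$ for every $i$;
\item[(b)] either $c=c'$, or $\{\bot\}$ is a block of $\sigma_i$ for every $i$ with $c'\notin C_i$.
\end{enumerate}
When this happens, $c=c'$, or $c=\top$, or $c'=\bot$.
\end{theorem}

\begin{proof}
Either side of the equivalence implies $\RR\le\RR'$, so we assume this. Then $c'\le c$. A triple $x<y<z$ lies in a unique $C_i$, and $[y,z]\subseteq C_i$. So the relation $y\rel{\LL'}z$ has the same meaning in $L$ and in $C_i$. The element $m_{\RR'}(x,z)$ is also the same in $L$ and in $C_i$, unless $(x,z)=(\bot,\top)$ and $c'\notin C_i$.

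Consider these exceptional triples. In $C_i$ they satisfy \eqref{eq:star} automatically, because $m_{\RR'_i}(\bot,\top)=\top$. In $L$, every $y\in C_i^\circ$ has $y\rel{\LL'}\top$. So \eqref{eq:star} says that if $\bot\rel\RR y$ for some $y\in C_i^\circ$, then $c'\rel\RR\top$, that is, $c=c'$. This is (b). By Theorem~\ref{thm:chain}, condition \eqref{eq:star} for all the other triples is (a).

For the last claim, suppose $\bot<c'<c<\top$. Then $c$ and $c'$ lie in a single $C_j$. For $i\neq j$, Lemma~\ref{lem:types} gives $\bot\sim t_i$ in $\sigma_i$, contradicting (b).
\end{proof}

\begin{prop}\label{prop:complete}
The poset $(\Wfs(L),\preccurlyeq)$ is a complete lattice.
\end{prop}

\begin{proof}
We show that every family $(\RR^\alpha)$ has a join. Let $\tau_i=\bigvee_\alpha\sigma_i^\alpha$ in the finite lattice $\NC(C_i)$. A singleton that is a block of every $\sigma_i^\alpha$ is a block of $\tau_i$. By (a), every upper bound $\RR'$ of the family has $\tau_i\le\sigma_i'$. There are three cases.

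Suppose that every $\RR^\alpha$ has type $\top$. Then $(\tau_i)$ defines a system $\cJ$ of type $\top$, which is an upper bound by Theorem~\ref{thm:order}. Let $\RR'$ be any upper bound, of type $c'$. If $c'\notin C_i$, then by (b) the singleton $\{\bot\}$ is a block of every $\sigma_i^\alpha$, and hence of $\tau_i$. So $\cJ\preccurlyeq\RR'$.

Suppose next that every upper bound has type $\bot$. Condition (b) is vacuous when $c'=\bot$. So the join is the system of type $\bot$ whose $i$th partition is the least noncrossing partition above $\tau_i$ with $\bot\sim\top$.

In the remaining case some $\RR^\beta$ has type $c\neq\top$, and some upper bound $\RR'$ has type different from $\bot$. By the last claim of Theorem~\ref{thm:order}, every upper bound has type $c$ or $\bot$. In particular $\RR'$ has type $c$. We have $\sigma_i^\beta\le\tau_i\le\sigma_i'$, and the two outer partitions satisfy the conditions of Lemma~\ref{lem:types} for $c$. Hence so does $\tau_i$, and $(\tau_i)$ defines a system $\cJ$ of type $c$. Condition (b) involves the larger system only through its type, so it holds for $(\RR^\alpha,\cJ)$ because it holds for $(\RR^\alpha,\RR')$. Thus $\cJ$ is an upper bound. It lies below every other upper bound, since these have type $c$ or $\bot$.
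\end{proof}

\subsection{The classification}

We can now assemble the main result. In this subsection $L$ is again arbitrary.

\begin{theorem}\label{thm:main}
For any lattice $L$, the following are equivalent.
\begin{enumerate}
\item $(\Wfs(L),\preccurlyeq)$ is a lattice.
\item $(\Wfs(L),\preccurlyeq)$ is a complete lattice.
\item $\mathsf C(L)$ is a lattice.
\item $L$ is a parallel composition of finite chains, or is isomorphic to $\mathbb N$, $-\mathbb N$ or $\mathbb Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:chain} and Proposition~\ref{prop:complete} give (4)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial. If (1) holds, then $\mathsf C(L)$ has coordinatewise meets and joins, which gives (3). The map $\RR\mapsto(\Delta,\RR)$ identifies $(\Wfs(L),\preccurlyeq)$ with a down-closed subset of $\mathsf C(L)$. So (3) implies that $(\Wfs(L),\preccurlyeq)$ has interpolation, and (4) follows from Theorem~\ref{thm:necessary}.
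\end{proof}

Every lattice with at most four elements satisfies (4), so Example~\ref{ex:five} is as small as possible.

\begin{corollary}\label{cor:groups}
Let $G$ be a finite group. Then $(\Wfs(\Sub(G)),\preccurlyeq)$ is a lattice if and only if $G$ is cyclic of prime power order or $|G|=pq$ for primes $p$ and $q$, possibly equal.
\end{corollary}

\begin{proof}
The subgroup lattice of a finite group is a chain exactly when the group is cyclic of prime power order. If $|G|=pq$, all proper nontrivial subgroups have prime order, so (4) holds.

Conversely, suppose that $\Sub(G)$ satisfies (4) and is not a chain. Then every proper subgroup is cyclic of prime power order, and $G$ has two maximal subgroups with trivial intersection. If $G$ is a $p$-group, both have index $p$, so $|G|=p^2$. Otherwise let $p$ be the least prime dividing $|G|$. A Sylow $p$-subgroup is cyclic, so it has a normal complement by Burnside's theorem. This complement is a nontrivial cyclic $q$-group, and its subgroup of order $q$ is normal in $G$. Hence $G$ has a subgroup of order $pq$, which cannot be proper.
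\end{proof}

\subsection{Enumeration}

Let $L$ be the parallel composition of $C_1,\dots,C_k$, where $k\ge2$ and $n_i=|C_i^\circ|\ge1$. The Kreweras lattice on $n$ points has $\Cat(n)$ elements and $K(n)$ intervals~\cite{kreweras}. The first formula below is a special case of the count in~\cite{bao}.

\begin{theorem}\label{thm:countC}
We have
\begin{align*}
|\Wfs(L)|&=2\prod_i\Cat(n_i+1)+\sum_j\bigl(\Cat(n_j+2)-2\,\Cat(n_j+1)\bigr)\prod_{i\ne j}\Cat(n_i),\\
|\mathsf C(L)|&=3\prod_iK(n_i+1)+\sum_j\frac{6}{n_j+1}\binom{3n_j+3}{n_j-1}\prod_{i\ne j}K(n_i).
\end{align*}
\end{theorem}

\begin{proof}
Put $P=\prod_i\NC(C_i\setminus\{\top\})$. By Lemma~\ref{lem:types}, deleting $\top$ identifies the systems of type $\top$ with $P$, and likewise the systems of type $\bot$. For $c\in C_j^\circ$, put
\[
P_c=\NC([\bot,c))\times\NC([c,\top))\times\prod_{i\ne j}\NC(C_i^\circ).
\]
In a system of type $c$, no block of $\sigma_j$ meets both $[\bot,c)$ and $[c,\top]$, since it would cross the block containing $c$ and $\top$. So restriction of partitions identifies the systems of type $c$ with $P_c$. The first formula follows from the Catalan recurrence.

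We count the pairs $\RR\preccurlyeq\RR'$ by their types, using Theorem~\ref{thm:order}. The pairs of types $(\top,\top)$, $(\top,\bot)$ and $(\bot,\bot)$ each correspond to the intervals of $P$. This gives the first term.

For $c\in C_j^\circ$, the pairs of types $(c,c)$ correspond to the intervals of $P_c$. Now consider a pair of types $(\top,c)$. Conditions (a) and (b) require that no block of $\sigma_j$ meet both $[\bot,c)$ and $[c,\top]$, and that $\{\bot\}$ be a block of $\sigma_i$ for $i\ne j$. Restriction identifies the systems of type $\top$ having these properties with $P_c$, and (a) becomes comparison in $P_c$. So these pairs also correspond to the intervals of $P_c$. By duality, the types $(c,\bot)$ contribute the same total over $c\in C_j^\circ$.

The chain $C_j$ therefore contributes
\[
3\sum_{a=1}^{n_j}K(a)K(n_j+1-a)\prod_{i\neq j}K(n_i).
\]
The series $T=\sum_nK(n)x^n$ satisfies $T-1=xT^3$ and $[x^m]T^r=\frac r{3m+r}\binom{3m+r}m$; see \cite[\S5.4]{gkp}. The sum over $a$ is thus $[x^{n_j+1}](T-1)^2=[x^{n_j-1}]T^6=\frac2{n_j+1}\binom{3n_j+3}{n_j-1}$.
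\end{proof}

\section{Applications: model structures and compatible pairs}\label{sec:applications}

\subsection{Model structures on parallel compositions}

We keep the notation of Theorem~\ref{thm:countC} and use two known facts.
\begin{itemize}
\item In a model structure on a finite lattice, if $(x,z)\in\WW$ and $x\le y\le z$, then $(x,y)$ and $(y,z)$ lie in $\WW$ \cite[Proposition 1.8]{dz}.
\item Model structures on a finite chain correspond bijectively to partitions of the chain into intervals, together with a transfer system on each interval \cite[Theorem 3.10]{boor}. The intervals are the weak equivalence classes, and $\RR$ is the union of the transfer systems.
\end{itemize}
We define the type of a system on a finite chain by the same formula $m_\RR(\bot,\top)$.

\begin{lemma}\label{lem:chaincount}
On a chain with $n\ge1$ interior elements there are $\binom{2n+1}n$ model structures of types $(\top,\bot)$. There are $\binom{2n+1}{n-1}$ model structures of types $(\top,c)$ with $c$ interior.
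\end{lemma}

\begin{proof}
In both cases the two types differ, so there are at least two weak equivalence classes. Let $e$ be the top of the first class. Since $\LL'\subseteq\WW$, the type $c'$ of $\RR'$ satisfies $c'\le e<\top$. Hence $c'=m_{\RR'}(\bot,e)=m_\RR(\bot,e)$, and so $c'=\bot$ if and only if $\bot\rel\RR e$. The type of $\RR$ is $\top$ if and only if no nonidentity arrow of $\RR$ ends at $\top$, which is a condition on the last class.

On a class with $b$ elements, each of these two conditions is met by $\Cat(b-1)$ of the $\Cat(b)$ transfer systems. Let $f=\sum_b\Cat(b)x^b$, so that $f=1+xf^2$ and $2-f=f\sqrt{1-4x}$. The last class has generating function $xf$, and the sequence of intermediate classes has generating function $1/(2-f)$. The first class has generating function $xf$ if $c'=\bot$, and $f-1-xf=x^2f^3$ otherwise. The two numbers we want are therefore the coefficients of $x^{n+2}$ in
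\[
\frac{x^2f}{\sqrt{1-4x}}\qquad\text{and}\qquad\frac{x^3f^3}{\sqrt{1-4x}}.
\]
Now apply the identity $[x^m]\bigl(f^r/\sqrt{1-4x}\bigr)=\binom{2m+r}m$ from \cite[\S5.4]{gkp}.
\end{proof}

\begin{theorem}\label{thm:countQ}
We have
\[
|\mathsf Q(L)|=|\Wfs(L)|+\prod_i\binom{2n_i+1}{n_i}+2\sum_j\binom{2n_j+1}{n_j-1}\prod_{i\neq j}\Cat(n_i).
\]
\end{theorem}

\begin{proof}
Let $(\RR,\RR')$ be a model structure. If the two types agree, then $(\bot,\top)\in\WW$ by \eqref{eq:W}. Every arrow is then a weak equivalence, so $\RR=\RR'$. Conversely, every pair $(\RR,\RR)$ is a model structure. This gives the first term.

By Theorem~\ref{thm:order}, the remaining types are $(\top,\bot)$, $(\top,c)$ and $(c,\bot)$ with $c\in L^\circ$. The two-out-of-three property can be checked on each $C_i$ separately. If both types lie in $C_i$, then \eqref{eq:W} shows that $\WW$ restricts on $C_i$ to the weak equivalences of $(\RR_i,\RR_i')$. Lemmas~\ref{lem:types} and~\ref{lem:chaincount} now give the second term for the types $(\top,\bot)$.

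For the types $(\top,c)$ with $c$ ranging over $C_j^\circ$, the same lemmas give $\binom{2n_j+1}{n_j-1}$ choices on $C_j$. Let $i\ne j$. Every $(y,\top)$ with $y\in C_i^\circ$ lies in $\LL'$, so all arrows of $C_i\setminus\{\bot\}$ lie in $\WW$. Hence $\RR$ and $\RR'$ agree on $C_i\setminus\{\bot\}$. By Theorem~\ref{thm:order}(b), $\RR_i$ has no nonidentity arrow starting at $\bot$. So $\RR_i$ is determined by $\RR_i'$, for which there are $\Cat(n_i)$ choices. Conversely, for each such choice, \eqref{eq:W} shows that the weak equivalences in $C_i$ are the identity of $\bot$ and the arrows of $C_i\setminus\{\bot\}$. These satisfy two-out-of-three.

The types $(c,\bot)$ contribute the same total by duality.
\end{proof}

For the diamond with $k$ atoms, the formulas give $|\mathsf C|=3^{k+1}+3k$ and $|\mathsf Q|=3^k+2^{k+1}+3k$. For the pentagon they give $|\Wfs|=26$, $|\mathsf C|=135$ and $|\mathsf Q|=70$.

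\subsection{Compatible pairs}

Compatible pairs were introduced by Blumberg and Hill~\cite{bh}. We use Chan's criterion~\cite{chan} in the form given in \cite[Remark 4.8]{bmo}. A pair $\RR\le\RR'$ of transfer systems on a finite lattice is \emph{compatible} if, for all $y,z\le x$,
\[
y\rel\RR x\ \text{ and }\ (y\wedge z)\rel{\RR'}y\quad\Longrightarrow\quad z\rel{\RR'}x.
\]
Let $\mathsf{Com}(L)$ be the set of compatible pairs. For a finite chain, $|\mathsf{Com}(L)|=|\mathsf C(L)|$ by \cite{hml} and \cite[Corollary 4.7]{bmo}. The inequality $|\mathsf{Com}(L)|>|\mathsf C(L)|$ suggested in \cite{bmo} for all other finite lattices can fail by an arbitrarily large factor.

\begin{theorem}\label{thm:compatible}
Let $p\ge13$ be prime and $L=\Sub((C_p)^3)$. Then
\[
|\mathsf C(L)|\ >\ \tfrac13\,(1.8)^{p^2+p+1}\,|\mathsf{Com}(L)|.
\]
\end{theorem}

\begin{proof}
Apart from $\bot$ and $\top$, the lattice $L$ consists of the $N=p^2+p+1$ points and the $N$ lines of a projective plane, with $d=p+1$ points on each line. Call an arrow from a point to a line a \emph{flag}. There are $dN$ flags and $4N+1$ other nonidentity arrows.

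For every set $E$ of flags, $\cS_L\cup E$ is a transfer system. We claim that $\cS_L\cup E\preccurlyeq\cS_L\cup E'$ whenever $E\subseteq E'$. Consider a triple $x<y<z$ in \eqref{eq:star}. If $x=\bot$, the middle object of $(x,z)$ is $\bot$, and $(\bot,z)\in\cS_L$. Otherwise $x$ is a point, $y$ is a line and $z=\top$, and the middle object is $\top$. This proves the claim, so $|\mathsf C(L)|\ge3^{dN}$.

Now let $(\RR,\RR')$ be compatible. There are at most $3^{4N+1}$ possibilities for its restriction to the arrows that are not flags. Fix a line $\ell$, and let $A\subseteq A'$ be the sets of points $a$ with $a\rel\RR\ell$ and with $a\rel{\RR'}\ell$, respectively. Suppose $a\in A$ and $b\in A'$ are distinct. Pulling back $(b,\ell)$ gives $\bot\rel{\RR'}a$. Compatibility then gives $z\rel{\RR'}\ell$ for every point $z\neq a$ of $\ell$. Hence $A$ is empty, or $A'$ contains every point of $\ell$, or $A=A'$ is a singleton. This leaves at most $2^{d+1}+d$ possibilities for each line, and so
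\[
\frac{|\mathsf C(L)|}{|\mathsf{Com}(L)|}\ \ge\ \frac13\left(\frac{3^{d-4}}{2^{d+1}+d}\right)^{N}.
\]
The fraction in parentheses increases with $d$, and at $d=14$ it equals $59049/32782>1.8$.
\end{proof}

\end{document}
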